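\documentclass[pra,twocolumn]{revtex4}
\usepackage{bm,amsmath,amssymb}
\begin{document}
\title{Permanent self-trapping of ultracold atoms by a cavity generated barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an ideal Bose gas in a harmonic trap that is divided into two wells by the Gaussian mode of a driven cavity. The localization known in this system is transient: tunneling is slowed down but not stopped. We show that the atom-field nonlinearity alone can stop it. The cavity mediates an exchange interaction between two tunneling doublets, and in a four-mode model we find closed-form self-trapped states above a sharp threshold. We then prove that the full mean-field equation, with no mode truncation and no rotating-wave approximation, has solutions which keep an arbitrarily large fraction of the atoms in one well for all times. They exist for asymptotically all pump strengths in a regime of narrow waist and high barrier, although the potential is symmetric at every instant. In the quantized four-mode model, the imbalance of $N$ atoms survives for times at least of order $\sqrt N$, and exactly stationary imbalanced states occur at special couplings.
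\end{abstract}
\maketitle

\section{Introduction}
Tunneling spreads a quantum particle over both sides of a symmetric double-well (DW), and nonlinearity is the best known way to prevent it. In a Bose-Einstein condensate, collisions make the energy of each well depend on its population, so that a large imbalance becomes self-trapped~\cite{smerzi}. For the continuum Gross-Pitaevskii equation, localization at all times follows from the existence of asymmetric stationary states~\cite{kirr}, while oscillating orbits of reduced models are typically controlled for long but finite times~\cite{curran}. For a finite atom number, permanent self-trapping was recently proven impossible in the symmetric two-mode model~\cite{bardin}. A second route to localization is a tuned external drive, as in coherent destruction of tunneling~\cite{cdt} and its dark-state variants~\cite{dark}.

Optical resonators supply a different nonlinearity, since the atoms detune the field that confines them~\cite{rmp}. Larson and Martikainen~\cite{LM} proposed to let a cavity mode form the barrier itself. For non-colliding atoms they numerically observed \emph{pseudo} self-trapping, and they stressed that the tunneling rate stays finite. Related junctions have been analyzed in two-mode models~\cite{zhang,szirmai,rosson}. For a mode centered on the barrier, Refs.~\cite{szirmai,rosson} obtained imbalanced fixed points and photon-induced self-trapping, with the photons tuning the ratio of tunneling to collisional energy.

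In this paper we show that the model of Ref.~\cite{LM} supports true self-trapping, without collisions and with a constant pump. A fraction of the atoms is placed in an excited doublet. Its beating with the ground doublet modulates the barrier by just the amount that cancels the tunneling. Section~\ref{sec:spin} explains this in a solvable four-mode model. Section~\ref{sec:exact} contains the main result, a proof for the untruncated equation, and Sec.~\ref{sec:quantum} treats finite atom numbers. Excited doublets have been included before in collisional junctions~\cite{gillet}, and exchange interactions are known to protect spin coherence~\cite{exchange}. To our knowledge, however, permanent localization in a continuum DW has not been established for a nonlinearity that is blind to the difference between left and right.

\section{Tunneling doublets and the model system}
We use units in which $\hbar$, the atomic mass and the trap frequency equal one. The cavity has waist $w$, decay rate $\kappa$, pump amplitude $\eta$ and pump detuning $\Delta_c$, and $U_0>0$ is the light shift per photon. When the field follows the $N$ atoms adiabatically, the normalized order parameter obeys~\cite{LM}
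\begin{equation}\label{gp}
i\partial_t\Psi=\left[-\tfrac12\partial_x^2+\tfrac12x^2+A\,\ell(Y)\,u(x)\right]\Psi .
\end{equation}
Here $u=e^{-x^2/w^2}$, $Y=\int u|\Psi|^2dx$, and
\begin{equation}
A=\frac{U_0\eta^2}{\kappa^2+\Delta_c^2},\quad
\ell(Y)=\frac{\kappa^2+\Delta_c^2}{\kappa^2+(\Delta_c-NU_0Y)^2}.
\end{equation}
We assume $\Delta_c\neq0$, so that $\ell'(0)\neq0$. The inversion is $\mathcal Z(t)=\int\mathrm{sgn}(x)|\Psi|^2dx$.

At a fixed barrier height the levels form doublets $E_j^\pm=E_j\mp\delta_j/2$, $j=0,1,\dots$, with even and odd eigenfunctions $\phi_j^\pm$. In one dimension $\delta_j>0$. The potential in Eq.~(\ref{gp}) is even whatever the state, which closes the usual roads to self-trapping. Every stationary state has a definite parity and hence $\mathcal Z=0$. A state that follows a single doublet adiabatically keeps tunneling at the positive rate $\delta_j$.

Moreover, the even and odd parts of a solution may be multiplied by independent constant phases. There is thus no restoring force on their relative phase. To freeze the inversion, we must make their quasienergies coincide exactly.

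\section{Stationary spin solutions}\label{sec:spin}
In this section we keep only the doublets $0$ and $n$, with $\delta_0<\delta_n$. Let $c_0$ and $c_n$ be their two-component amplitudes in the right-left basis, and $u_{0n}$ the matrix element of $u$ between them. We linearize $\ell$ in the oscillating part $u_{0n}(c_0^\dagger c_n+\mathrm{c.c.})$ of $Y$. Dropping rapidly rotating terms and the parity dependence of the matrix elements gives
\begin{equation}
i\dot c_0=\left(E_0-\tfrac12\delta_0\sigma_x+G\,c_nc_n^\dagger\right)c_0
\end{equation}
and the same equation with $0\leftrightarrow n$, where $G=A\ell'(Y)u_{0n}^2$. These approximations are not used in Sec.~\ref{sec:exact}.

The spins $\bm s_j=c_j^\dagger\bm\sigma c_j$ have conserved lengths $p_j$, with $p_0+p_n=1$, and $\mathcal Z=s_0^z+s_n^z$. The first spin obeys $\dot{\bm s}_0=(G\bm s_n-\delta_0\bm e_x)\times\bm s_0$, and similarly for the second. This is a two-spin Gaudin magnet~\cite{gaudin}. In terms of
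\begin{equation}\label{Mdef}
\bm M=\delta_0\bm s_0+\delta_n\bm s_n-\frac{\delta_0\delta_n}{G}\bm e_x
\end{equation}
the equations become
\begin{equation}
\dot{\bm s}_0=\frac{G}{\delta_n}\bm M\times\bm s_0,\qquad
\dot{\bm s}_n=\frac{G}{\delta_0}\bm M\times\bm s_n .
\end{equation}
It follows that $|\bm M|$ is conserved and that $\dot{\mathcal Z}=-M_y$.

If the spins are at rest and $\bm M\ne0$, both are parallel to $\bm M$. By Eq.~(\ref{Mdef}) they are then parallel to $\bm e_x$, and $\mathcal Z=0$. If instead $\bm M=0$, the spins are automatically at rest, with
\begin{equation}
\mathcal Z=\left(1-\delta_0/\delta_n\right)s_0^z .
\end{equation}
The condition $\bm M=0$ describes a triangle with one side along $\bm e_x$. It allows $s_0^z\neq0$ precisely when
\begin{equation}
|\delta_0p_0-\delta_np_n|<\frac{\delta_0\delta_n}{|G|}<\delta_0p_0+\delta_np_n .
\end{equation}
Such populations exist if and only if $|G|>\delta_0$, which is the self-trapping threshold. An imperfectly prepared state drifts by no more than $|\mathcal Z(t)-\mathcal Z(0)|\le|\bm M|\,|t|$.

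For $|G|\gg\delta_n$ the spins are antiparallel, as in a ferrimagnet whose magnetic moment is compensated while its angular momentum is not~\cite{wangsness}. The populations approach
\begin{equation}\label{pstar}
p_0^*=\frac{\delta_n}{\delta_0+\delta_n},\qquad p_n^*=\frac{\delta_0}{\delta_0+\delta_n},
\end{equation}
and the largest inversion is $p_0^*-p_n^*$. The atoms then occupy the ground state of the right well and the excited state of the left well. Each of the two empty states is fed both by tunneling and by the barrier modulation, and the two amplitudes cancel.

\section{Exact mean-field dynamics}\label{sec:exact}
Any neglected term could restart the tunneling, and the modulation could resonantly heat the atoms into high trap levels. We now show that exact solutions of Eq.~(\ref{gp}) avoid both.

Let $e_j(b)$ and $\chi_j$ be the levels and normalized eigenfunctions of the bare trap on $x>b$, with a hard wall at $b$ and $\chi_j'(b)>0$. Define
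\begin{equation}
r_j(b)=\int_b^\infty x\chi_j^2\,dx,\qquad z_n(b)=\frac{r_n-r_0}{r_n+r_0}.
\end{equation}
We specify the pump by $A=e^{B^2/w^2}$, so that $B$ is the half-width of the empty-cavity barrier at unit height.

\medskip\noindent
\textbf{Main result.} \emph{Fix $\kappa>0$, $NU_0>0$, $\Delta_c\ne0$, an integer $n\geq1$, an interval $[b_1,b_2]\subset(0,\infty)$ and a tolerance $\gamma>0$. For all $B\in[b_1,b_2]$ outside a set whose measure tends to zero as $w\to0$, Eq.~(\ref{gp}) has a solution $\Psi=e^{-i\mu t}\Phi(x,\Omega t)$, with $\Phi$ $2\pi$-periodic in its second argument, such that}
\begin{equation}\label{main}
|\mathcal Z(t)-z_n(B)|<\gamma\quad\text{for all real }t.
\end{equation}
\emph{Furthermore, $z_n\to1$ uniformly on $[b_1,b_2]$ as $n\to\infty$.}
\medskip

We begin with the hard wall. The shift $x\to x+b$ shows that $e_j$ is analytic for real $b$, with $e_j'=r_j$. Multiplying the eigenvalue equation by $\chi_j'$ and integrating gives $\chi_j'(b)^2=2r_j$. At $b=0$,
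\begin{equation}\label{bzero}
e_j=2j+\tfrac32,\qquad r_j=r_0\,\frac{(2j+1)!!}{(2j)!!},
\end{equation}
so there $r_j$ is strictly increasing and strictly concave in $j$.

For $b\ge0$ the virial theorem gives $\langle x^2\rangle=e_n+br_n/2\geq e_n$. Multiplying the eigenvalue equation by $x^2\chi_n$ gives $\langle x^4\rangle\le4e_n^2+1$. H\"older's inequality then yields $r_n^2\geq e_n^3/(4e_n^2+1)\to\infty$, which proves the last claim.

Since $z_n$ is analytic and $z_n(0)$ is a nonzero rational number, $z_n$ takes the values $0$ and $\pm1/\sqrt2$ at only finitely many points of $[b_1,b_2]$. After removing small neighborhoods of them, we may assume that $z\equiv z_n$ avoids these values.

The rest of the proof is a Lyapunov-Schmidt reduction with exclusion of resonant parameters, as used for nonlinear waves~\cite{craig}. We borrow two further devices, a rational frequency~\cite{rabinowitz} and Wegner's level counting~\cite{wegner}.

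\subsection{Spectrum of a high barrier}
For a reference half-width $b\in[b_1,b_2]$, set
\begin{equation}
\lambda=e^{b^2/w^2},\quad\epsilon=\frac{w^2}{2b},\quad W=\lambda u,\quad U=\partial_bW=\frac W\epsilon ,
\end{equation}
together with $V=x^2/2+W$ and $H=-\partial_x^2/2+V$. Let $U_{ij}^\pm=\langle\phi_i^\pm|U|\phi_j^\pm\rangle$ and $\delta=\delta_0/r_0$. All limits refer to $w\to0$. Estimates are uniform in $b$, and $\lesssim$ hides constants independent of $w$.

We claim that, for fixed $i$ and $j$,
\begin{gather}
E_j^\pm\to e_j,\quad U_{ij}^\pm\to\sqrt{r_ir_j},\quad\delta_j/\delta\to r_j,\label{P1}\\
\delta\le e^{-\lambda^c},\qquad\|HU\phi_j^\pm\|\le\lambda^{1/4},\label{P2}\\
U_{ij}^--U_{ij}^+=O(\delta\lambda/\epsilon),\label{P3}
\end{gather}
with some $c>0$. We also claim that every eigenstate, of energy $E$, satisfies
\begin{equation}\label{P4}
\langle U\rangle\lesssim E^{19/20},\qquad\langle u\rangle\lesssim E^{-1/2}\ \text{ if }E\ge4\lambda .
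\end{equation}
In proving this we restrict the eigenfunctions to $x>0$ and normalize them there. We repeatedly use
\begin{equation}\label{local}
\tfrac12\phi'^2+(E-V)\phi^2=\int_x^\infty V'\phi^2dx'\le\sqrt{2E},
\end{equation}
where $V'=x-xU/b$. The equality follows by differentiation, and the inequality from $\langle x\rangle^2\le2E$.

\emph{Decay.} Suppose $W\ge2E$ on $[0,x_2]$ with $x_2<b$, and let $k^2=W(x_2)$. Taking $\phi\geq0$ there, we have
$\phi(x')\ge\phi(x)\cosh k(x'-x)+\phi'(x)k^{-1}\sinh k(x'-x)$ for $x<x'\le x_2$. Hence $\phi$ and $\phi'$ are $O(e^{-\lambda^c})$ on $[0,x_1]$ for any fixed $x_1<x_2$.

Where $W\le\lambda^{1/8}$, the functions $U$, $U'$ and $U''$ are $o(\lambda^{1/4})$. Elsewhere the decay estimate applies. This gives the second bound in Eq.~(\ref{P2}).

\emph{Low levels.} The barrier $W$ increases to infinity for $x<b$ and decreases to zero for $x>b$. Compactness of states of bounded energy and the min-max principle give $E_j^\pm\to e_j$. With suitable signs they also give $\phi_j^\pm\to\chi_j$, in norm and locally uniformly.

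Since $V$ has a single minimum on $x>0$, $\phi_0^\pm$ has a single maximum. It therefore increases on $[0,b+\sigma]$ for small fixed $\sigma>0$. For either parity, the ratio $h_j=\phi_j/\phi_0$ satisfies
\begin{equation*}
h_j'(x)=-2(E_j^\pm-E_0^\pm)\int_0^x\frac{\phi_0(x')^2}{\phi_0(x)^2}\,h_j(x')\,dx' .
\end{equation*}
The kernel is at most one, and it tends to zero for $x'<x<b$. The variation of $h_j$ on $[0,b+\sigma]$ is thus $[O(\sigma)+o(1)]\sup|h_j|$. Evaluating $h_j$ at $b+\sigma$, we find
\begin{equation}\label{ratio}
h_j=\sqrt{r_j/r_0}+O(\sigma)+o(1)\quad\text{on }[0,b+\sigma].
\end{equation}
The weight $U\phi_i\phi_j$ concentrates at $x=b$, so Eq.~(\ref{local}) at $x=0$ gives $U_{00}^\pm\to r_0$. Equation~(\ref{ratio}) then gives the limit of $U_{ij}^\pm$.

The Wronskian of a doublet is
\begin{equation}\label{wr}
\phi_j^+\phi_j^{-\prime}-\phi_j^{+\prime}\phi_j^-=2\delta_j\int_x^\infty\phi_j^+\phi_j^-dx' .
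\end{equation}
At $x=0$ this is Herring's formula~\cite{herring}. Combined with Eq.~(\ref{ratio}) and the decay estimate, it completes Eqs.~(\ref{P1}) and (\ref{P2}).

\emph{Parity dependence.} By Eqs.~(\ref{ratio}) and (\ref{wr}), $\phi_j^-/\phi_j^+$ increases on $[0,b+\sigma]$ from zero to a value $t_j\to1$, and $t_j-\phi_j^-/\phi_j^+\lesssim\delta/(\phi_0^+)^2$. Hence $\phi_i^-\phi_j^--t_it_j\phi_i^+\phi_j^+=O(\delta)$ on this interval.

The function $\varphi=\phi_j^--t_j\phi_j^+$ vanishes at $b+\sigma$ and obeys $(H-E_j^+)\varphi=\delta_j\phi_j^-$. The Dirichlet levels on $x>b+\sigma$ tend to the $e_i(b+\sigma)$, which for small $\sigma$ all differ from $e_j(b)$. Thus $\varphi$ has norm $O(\delta)$ there. Normalization now forces $t_j=1+O(\delta)$, and so $\int|\phi_i^-\phi_j^--\phi_i^+\phi_j^+|dx=O(\delta)$. Since $U\le\lambda/\epsilon$, Eq.~(\ref{P3}) follows.

\emph{High levels.} If $E\ge4\lambda$, Eq.~(\ref{local}) gives $\phi^2\lesssim E^{-1/2}$ for $x^2\le E$. This proves the second bound in Eq.~(\ref{P4}).

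For the first bound, note that the left side of Eq.~(\ref{local}) equals $\phi'^2-(\phi^2)''/4$. Integrating the equality against $\mathrm{sech}^2x$ gives
\begin{equation}\label{tanh}
\int_0^\infty x\tanh x\;U\phi^2dx\lesssim\sqrt E .
\end{equation}
If $E\le\lambda^{9/10}$, the decay estimate with $x_2=b/4$ makes the region $x<b/8$ negligible, and $\langle U\rangle\lesssim\sqrt E$.

Otherwise let $x_0=\lambda^{-1/5}\ll w$. By Eq.~(\ref{tanh}), the region $x>x_0$ contributes $O(\lambda^{2/5}\sqrt E)$. Equation~(\ref{local}) gives $\phi'^2\lesssim\sqrt E$ where $V\le E$. The same bound holds under the barrier, where $|\phi'|$ increases with $x$. Comparing $\phi(x)$ with $\phi(x+x_0)$, we get
\begin{equation*}
\int_0^{x_0}U\phi^2dx\lesssim\int_{x_0}^{2x_0}U\phi^2dx+\frac\lambda\epsilon x_0^3\sqrt E .
\end{equation*}
Altogether $\langle U\rangle\lesssim\lambda^{2/5}\sqrt E/\epsilon\le E^{17/18}/\epsilon$. This suffices, because $1/\epsilon\lesssim\ln\lambda$.

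From now on, $\tilde O$ denotes a bound up to a fixed power of $\lambda$. By Eq.~(\ref{P2}), any positive power of $\delta$ beats such factors. Equation~(\ref{P4}) holds for $\langle u\rangle$ at all barrier heights below $\lambda$ as well. Integrating over the height, we obtain for $m\geq2\lambda$
\begin{equation}\label{high}
\begin{split}
E_m^\pm&=2m+1\mp\tfrac12+\tilde O(m^{-1/2}),\\
\|U\phi_m^\pm\|&=\tilde O(m^{-1/4}).
\end{split}
\end{equation}

\subsection{Avoiding low-lying resonances}
Let $\Omega_0=E_n-E_0$. We call $b$ \emph{good} if
\begin{equation}\label{good}
|E_m^\pm-E_0-k\Omega_0|\ge w\,(m+1)^{-2}
\end{equation}
for all integers $m\geq0$ and $k$, except $(m,k)=(0,0)$ and $(n,1)$. The good values form a compact set. We show that the measure of its complement tends to zero.

We have $\partial_bE_m^\pm=U_{mm}^\pm$ and $\partial_b\Omega_0\to r_n-r_0\neq0$. Also $2m\le E_m^\pm\le e_m+1\lesssim m+1$. By Eq.~(\ref{P4}) there is an $m_0$, independent of $w$, such that for $m\ge m_0$ the function $(E_m^\pm-E_0)/\Omega_0$ is monotonic in $b$, with slope of modulus $\gtrsim m$. It passes $O(m)$ integers, so Eq.~(\ref{good}) fails on a set of measure $O(w/m^2)$. The sum over $m$ is $O(w)$.

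For $m<m_0$ only finitely many $k$ matter. The expression in Eq.~(\ref{good}) converges uniformly to the analytic function $e_m-e_0-k(e_n-e_0)$. If this vanished identically, its value and derivative at $b=0$ would give $m=kn$ and $r_{kn}-r_0=k(r_n-r_0)$. Strict concavity in Eq.~(\ref{bzero}) allows this only for the two excluded pairs. Each limit function therefore has finitely many zeros in $[b_1,b_2]$, and the claim follows.

\subsection{Periodic solutions with a cut-off}
Fix a good $b$. Let $q=\lceil\delta^{-2}\rceil$, and choose $\Omega\in\mathbb Z/q$ with $|\Omega-\Omega_0|\le\delta^2$. Writing $U_{ij}=U_{ij}^+$ and using Eq.~(\ref{pstar}), define
\begin{equation}
\begin{gathered}
y_*=U_{00}p_0^*+U_{nn}p_n^*,\qquad Y_*=\epsilon y_*/\lambda,\\
A_*=\frac{\lambda}{\ell(Y_*)},\qquad\beta=\frac{\epsilon^2\ell'(Y_*)}{\lambda\,\ell(Y_*)},\qquad\zeta=\frac\delta\beta .
\end{gathered}
\end{equation}
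The small number $|\zeta|$ is of order $\delta\lambda/\epsilon^2$, so the difference in Eq.~(\ref{P3}) is $o(\zeta)$.

Put $\tau=\Omega t$, $\mu=E_0+\nu$ and $A=A_*(1+a/\epsilon)$. We write the barrier as $W+f(\tau)U$ and seek
\begin{equation*}
\Phi=\sum_k\Phi_k(x)e^{-ik\tau},\qquad f=\sum_kf_ke^{-ik\tau},
\end{equation*}
with real $\Phi_k$ and real $f_k=f_{-k}$. Then Eq.~(\ref{gp}) becomes
\begin{gather}
K\Phi\equiv(d-\nu+fU)\Phi=0,\qquad\sum_k\int\Phi_k^2dx=1,\label{floq}\\
1+f/\epsilon=(1+a/\epsilon)\,\ell(\epsilon y/\lambda)/\ell(Y_*),\label{self}
\end{gather}
where $y(\tau)=\int U\Phi(x,-\tau)\Phi(x,\tau)dx$. The operator $d$ is diagonal on the \emph{sites} $\phi_m^\pm e^{-ik\tau}$, with entries $E_m^\pm-E_0-k\Omega$. Since the norm is conserved, it is enough to fix its time average.

Four sites are resonant. Let $Q$ project on all the others, and write
\begin{equation}
\Phi=\psi+\xi,\quad\psi=\sum_\pm\left(c_{0\pm}\phi_0^\pm+c_{n\pm}\phi_n^\pm e^{-i\tau}\right),
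\end{equation}
with $\xi=Q\Phi$. The $Q$ part of Eq.~(\ref{floq}) is
\begin{equation}\label{range}
QKQ\,\xi=-QfU\psi .
\end{equation}
We parametrize the amplitudes, now in the parity basis, by
\begin{equation}
\begin{split}
c_0&=\sqrt{p_0}\,(\cos\alpha,\ \sin\alpha),\\
c_n&=\sqrt{p_n}\,\big(\sin(\alpha+\theta),\ -\cos(\alpha+\theta)\big).
\end{split}
\end{equation}
The angle $\alpha$ is a free parameter with $|\alpha-\pi/4|<1/4$. The unknown is
\begin{equation}
v=\left(\frac f\delta,\frac\nu\delta,\frac a\delta,\frac\theta\zeta,\frac{p_0-p_0^*}\zeta,\frac{p_n-p_n^*}\zeta\right),
\end{equation}
where $f$ is measured in the Sobolev algebra $H^1$ of periodic functions. We allow complex $\alpha$ and $v$. All expressions are analytic in them, and the estimates below are uniform for bounded $v$.

Let $X_l$ be the space of periodic $H^1$ functions with values in the domain of the $l$th power of $H$. Commuting $H$ through $U$ produces only rapidly decaying coefficients bounded by powers of $\lambda$. Thus $fU$ has norm $\tilde O(\delta)$ on each fixed $X_l$.

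For now we replace $Q$ by its restriction $\bar Q$ to $m\le m_1=\delta^{-1/10}$. By Eq.~(\ref{good}), on these sites
\begin{equation}\label{lowgap}
|d|\ge\tfrac12w(m+1)^{-2}>\delta^{1/4}.
\end{equation}
A Neumann series solves the cut-off Eq.~(\ref{range}) in each $X_l$:
\begin{equation}
\bar\xi=-d^{-1}\bar QfU\psi+\tilde O(\delta^{3/2})=\tilde O(\delta^{3/4}).
\end{equation}
For $i,j\in\{0,n\}$, Eqs.~(\ref{P2}) and (\ref{lowgap}) give $\sum_m|U_{im}^\pm U_{mj}^\pm/d|\lesssim\lambda^{1/2}/w$, uniformly in $k$. Hence $\langle U\phi_j^\pm|\bar\xi\rangle=o(\zeta)$ in $H^1$. Terms quadratic in $\bar\xi$ are $o(\zeta)$ too.

Using also Eq.~(\ref{P3}), the resonant part of Eq.~(\ref{floq}) reads
\begin{equation}\label{res}
\left(f_0U_{00}-\nu\mp\tfrac12\delta_0\right)c_{0\pm}+f_1U_{0n}c_{n\pm}=o(\delta\zeta),
\end{equation}
together with the same equation with the doublet labels $0$ and $n$ interchanged. The normalization is $p_0+p_n=1+o(\zeta)$, and Eq.~(\ref{self}) becomes
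\begin{equation}\label{feq}
\begin{split}
f={}&a+\beta\left(U_{00}p_0+U_{nn}p_n-y_*\right)\\
&+2\beta U_{0n}\sqrt{p_0p_n}\,\sin\theta\cos\tau+o(\delta).
\end{split}
\end{equation}
We project each pair of equations~(\ref{res}) along its own vector $c_j$ and perpendicular to it. This gives the equivalent system
\begin{equation}\label{four}
\begin{split}
f_0U_{00}-\nu&=\tfrac12\delta_0\cos2\alpha+o(\delta),\\
f_0U_{nn}-\nu&=-\tfrac12\delta_n\cos2\alpha+o(\delta),\\
2f_1U_{0n}\sqrt{p_0p_n}&=\delta_0p_0\sin2\alpha+o(\delta),\\
\delta_np_n\sin2(\alpha+\theta)&=\delta_0p_0\sin2\alpha+o(\delta\zeta).
\end{split}
\end{equation}
The last line is the sum of the two perpendicular equations, in which the $f_1$ terms cancel.

Because $\delta_0p_0^*=\delta_np_n^*$, this system is linear in $v$ up to $o(1)$, and it can be solved in sequence. The first three lines fix $f_0$, $\nu$ and $f_1$. The first harmonic of Eq.~(\ref{feq}) fixes $\theta$. The last line and the normalization fix $p_0$ and $p_n$. The remaining harmonics of Eq.~(\ref{feq}) fix $a$ and the rest of $f$. To leading order,
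\begin{equation}\label{sol}
\begin{split}
f/\delta&=\sin2\alpha\cos\tau-\frac{\cos2\alpha}{2z},\\
\nu/\delta&=-\frac{r_0}2\left(1+\frac1z\right)\cos2\alpha,\\
\theta/\zeta&=\frac{r_0+r_n}{2r_0r_n}\sin2\alpha,\\
\frac{p_0-p_0^*}\zeta&=-\frac{p_n-p_n^*}{\zeta}=\frac{\cos2\alpha}{r_0+r_n},\\
a/\delta&=\left(z-\frac1{2z}\right)\cos2\alpha .
\end{split}
\end{equation}
Call this vector $v_*(\alpha)$. The cut-off problem has taken the form $v=v_*(\alpha)+\bar R(v,\alpha)$, with $\bar R$ analytic and $o(1)$. By Cauchy's estimate it is a contraction on the unit ball about $v_*$.

Its fixed point $\bar v(\alpha)$ is analytic, and it is real for real $\alpha$. We now restrict $\alpha$ to a fixed real interval $I$ centered at $\pi/4$, of length less than $1/4$, on which $\sin2\alpha>1-\gamma/2$. There $\bar v-v_*$ and its $\alpha$ derivative are both $o(1)$.

\subsection{Avoiding high-lying resonances}
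Let $K_\alpha$ be the operator $QKQ$, without cut-off, evaluated at $\bar v(\alpha)$. It is self-adjoint on functions that are square integrable in $x$ and $\tau$. We show that
\begin{equation}\label{inv}
\|K_\alpha^{-1}\|\le\delta^{-17}
\end{equation}
for all $\alpha\in I$ outside a set of measure $O(\delta)$.

Call a site in the range of $Q$ \emph{singular} if $|d|\le\delta^{1/4}$, and \emph{regular} otherwise. By Eq.~(\ref{lowgap}), singular sites have $m>m_1$. Each level belongs to at most one singular site. By Eq.~(\ref{high}), so does each harmonic $k$. Therefore $U$ maps different singular sites to orthogonal functions. For any $\xi$ supported on singular sites with $m>m'\geq m_1$, this gives
\begin{equation}\label{smooth}
\|U\xi\|=\tilde O(m'^{-1/4})\,\|\xi\| .
\end{equation}

Let $m_2=\delta^{-12}$. Since $\Omega\in\mathbb Z/q$, the entries of $d$ with $m>m_2$ lie within $\tilde O(\delta^6)$ of the lattice $\frac12-E_0+\mathbb Z/q$. Divide $I$ into cells of length about $\delta^3$, and discard those on which $\nu(\alpha)$ comes within $\delta^3$ of this lattice. By Eq.~(\ref{sol}), $|\partial_\alpha\nu|$ is bounded above and below by multiples of $\delta$. Thus $\nu$ passes $O(1/\delta)$ lattice points, each costing a length $O(\delta^2)$. The discarded length is $O(\delta)$.

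On the remaining cells, the spectral subspace of $K_\alpha$ for $J=(-\delta^3/2,\delta^3/2)$ has dimension at most $2m_2+2$. If not, it would contain a unit vector $\xi=\xi_s+\xi_r$, with $\xi_s$ on singular sites having $m>m_2$ and $\xi_r$ on regular sites. This vector obeys $\|K_\alpha\xi\|\le\delta^3/2$, and $\|fU\xi_s\|=\tilde O(\delta^4)$ by Eq.~(\ref{smooth}). The regular components of $K_\alpha\xi$ then imply $\|\xi_r\|\lesssim\delta^{11/4}$. The singular components consequently have norm at least $[1-o(1)]\delta^3-\tilde O(\delta^{15/4})$, which is a contradiction.

The spectrum in $J$ therefore consists of eigenvalue branches that are analytic in $\alpha$~\cite{kato}. A normalized eigenvector $\xi$ on such a branch has a regular part of norm $\tilde O(\delta^{3/4})$. With Eq.~(\ref{smooth}) for $m'=m_1$, this gives $\|U\xi\|=o(1)$. Since $\partial_\alpha f=O(\delta)$, the slope of the branch is
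\begin{equation}
-\partial_\alpha\nu+\langle\xi|(\partial_\alpha f)U|\xi\rangle=-[1+o(1)]\,\partial_\alpha\nu .
\end{equation}
A branch moves by only $O(\delta^4)$ across a cell. If it comes within $\delta^{17}$ of zero, it stays in $J$ throughout the cell, so there are $O(\delta^{-12})$ such branches. Each violates Eq.~(\ref{inv}) on a length $O(\delta^{16})$. The excluded fraction of the cell is $O(\delta^{-12+16-3})=O(\delta)$, as claimed.

\subsection{Removing the cut-off and scanning the pump}
Take $\alpha$ satisfying Eq.~(\ref{inv}), and suppose $K_\alpha\xi=g$ with $g\in X_0$. Duhamel's formula gives $\sup_\tau\|\xi(\tau)\|\lesssim\delta^{-17}\|g\|$. Taking difference quotients in $\tau$ gives $K_\alpha\partial_\tau\xi=\partial_\tau g-Q(\partial_\tau f)U\xi$. Hence $K_\alpha^{-1}$ has norm $O(\delta^{-34})$ on $X_0$. By a Neumann series, the same bound holds for $(QKQ)^{-1}$ on the whole complex ball $\|v-\bar v(\alpha)\|\le\delta^{40}$.

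On this ball, Eq.~(\ref{range}) has a solution $\xi$, and
\begin{equation}
QKQ\,(\xi-\bar\xi)=-(Q-\bar Q)fU(\psi+\bar\xi).
\end{equation}
The function $fU(\psi+\bar\xi)$ is bounded in $X_{1000}$. The right side is therefore $O(m_1^{-1000})=O(\delta^{100})$ in $X_0$, and $\xi-\bar\xi=O(\delta^{66})$.

The exact equations thus read $v=v_*+R(v,\alpha)$ with $R-\bar R=O(\delta^{64})$. By Cauchy's estimate, this map is a contraction of the ball of half the radius into itself. Its fixed point is real and solves Eqs.~(\ref{floq}) and (\ref{self}). We have obtained an exact solution of Eq.~(\ref{gp}).

For this solution $\sup_\tau\|\xi(\tau)\|=o(1)$. Also, $\langle\phi_i^+|\mathrm{sgn}\,x|\phi_j^-\rangle$ tends to one for $i=j$ and to zero otherwise. Uniformly in time, therefore,
\begin{equation}
\begin{split}
\mathcal Z(t)&=2c_{0+}c_{0-}+2c_{n+}c_{n-}+o(1)\\
&=z\sin2\alpha+o(1).
\end{split}
\end{equation}

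It remains to see which pump strengths have been reached. Let $B_*(b)$ correspond to $A_*$, that is, $B_*^2=b^2-w^2\ln\ell(Y_*)$. Equation~(\ref{P3}) gives $\partial_b\ln\delta_j=O(\lambda/\epsilon)$. First-order perturbation theory and Eq.~(\ref{P2}) give $\partial_bU_{jj}=O(\lambda^{1/2})$. Hence $\partial_bY_*=O(1)$, so $B_*\to b$ and $\partial_bB_*\to1$. The images of the good values of $b$ thus form a compact set that fills $[b_1,b_2]$ up to measure $o(1)$.

For a good $b$, the cut-off solution has a pump parameter $\bar B(\alpha)=B_*+[1+o(1)]a$. Since $z^2\ne1/2$, the last line of Eq.~(\ref{sol}) shows that $|\partial_\alpha\bar B|$ is bounded above and below by multiples of $\delta$. It also shows that $\bar B$ maps the interior of $I$ onto an open interval $I_b$ containing $B_*(b)$.

Let $\alpha_0$ satisfy Eq.~(\ref{inv}). The construction of the exact solution works for all $|\alpha-\alpha_0|\le\delta^{50}$. It gives a continuous pump parameter that differs from $\bar B(\alpha)$ by $O(\delta^{65})$. By the intermediate value theorem, the value $\bar B(\alpha_0)$ is attained by an exact solution. Hence all but a fraction $O(\delta)$ of $I_b$ is attained.

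Finally, we cover the compact set of good images by finitely many intervals $I_b$, with no point lying in more than two of them. Their total length is bounded, so the values not attained have measure $o(1)$. As $z_n(B)-z_n(b)\to0$, this proves Eq.~(\ref{main}).

\section{Self-trapping beyond mean-field}\label{sec:quantum}
We return to the four-mode model and quantize it. With Schwinger spins $\hat{\bm S}_0$ and $\hat{\bm S}_n$ for the two doublets, the Hamiltonian is
\begin{equation}
\hat H=-\delta_0\hat S_0^x-\delta_n\hat S_n^x+\frac{2G}N\hat{\bm S}_0\cdot\hat{\bm S}_n ,
\end{equation}
up to a function of the conserved doublet populations.

Define $\hat{\bm M}$ by Eq.~(\ref{Mdef}) with $\bm s_j\to2\hat{\bm S}_j/N$. Up to another such function, $\hat H=NG\hat{\bm M}^2/(4\delta_0\delta_n)$. Thus $\hat{\bm M}^2$ is conserved, and $d\hat{\mathcal Z}/dt=-\hat M_y$ as before. Let all atoms start in one orbital with $\bm M=0$. Then $\langle\hat{\bm M}^2\rangle$ is the variance of a mean of $N$ independent terms, and
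\begin{equation}
|\langle\hat{\mathcal Z}(t)\rangle-\langle\hat{\mathcal Z}(0)\rangle|\le|t|\sqrt{\frac{3(\delta_0^2p_0+\delta_n^2p_n)}N}.
\end{equation}
Quantum fluctuations therefore need a time at least of order $\sqrt N$ to remove the imbalance.

At special couplings they never remove it. Fix the spin lengths $S_0\ge S_n>0$ and take $G>0$. Let $|m\rangle$ be the lowest state with $\hat S_0^x+\hat S_n^x=m$, and suppose $S_0-S_n\le m<S_0+S_n$. For small $G$, the state $|m+1\rangle$ lies below $|m\rangle$. For large $G$ the order is reversed, because the smaller total spin is favored. The two levels therefore cross at some $G$.

Let $\hat S_j^+=\hat S_j^y+i\hat S_j^z$. At the crossing, the matrix element of $[\hat H,\hat S_0^++\hat S_n^+]=-\delta_0\hat S_0^+-\delta_n\hat S_n^+$ between the two states vanishes. Hence
\begin{equation}\label{cross}
\langle m+1|\hat S_0^++\hat S_n^+|m\rangle=\Big(1-\frac{\delta_0}{\delta_n}\Big)\langle m+1|\hat S_0^+|m\rangle .
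\end{equation}
Now attach the Marshall sign $(-1)^{S_n-S_n^x}$ to the product basis~\cite{marshall}. Each sector of $\hat H$ becomes tridiagonal with negative off-diagonal entries, so both states have strictly positive components. The entries of $\hat S_0^+$ between the two sectors are nonnegative and not all zero. The right side of Eq.~(\ref{cross}) is therefore positive.

A suitably phased superposition of $|m\rangle$ and $|m+1\rangle$ is then an exact eigenstate with $\langle\hat{\mathcal Z}\rangle\ne0$, for any $N\ge2$. The two-mode no-go theorem~\cite{bardin} thus does not extend to two doublets. A cavity-induced closing of a tunneling gap has also been reported for an anharmonic dimer that exchanges quanta with the field~\cite{pouthier}.

\section{Conclusions}
We have shown that a cavity generated barrier can localize an ideal Bose gas permanently. For narrow waists and asymptotically all pump strengths in the regime considered, the full mean-field equation of Ref.~\cite{LM} has solutions with a periodic density whose inversion stays as close to unity as desired. The mechanism is photon mediated exchange between two doublets, and it never detunes the wells from each other.

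The result has three limitations. The proof is asymptotic and gives no numerical bound on the waist, so for moderate barriers, as for finite $N$, our conclusions rest on the four-mode model. The initial state must be tuned, since the relative phase of the even and odd parts has no restoring force. Finally, as in Ref.~\cite{LM}, photon shot noise and the finite response time of the cavity are left out, and we expect them to limit the trapping time in an experiment.

\end{document}
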